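\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof that elementarily free groups are subgroup separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilton proved that a finitely generated group with the first-order theory of a free group is subgroup separable. We deduce this from the description of such groups as towers by a short, self-contained argument about permutations of finite sets.
\end{abstract}

A finitely generated group is \emph{elementarily free} if no first-order sentence distinguishes it from a non-abelian free group. In his work on Tarski's problem, Sela showed that these groups are built by repeatedly attaching surfaces along their boundaries \cite{Se6}. See also Kharlampovich and Myasnikov \cite{KM} and, for a corrected statement, Guirardel, Levitt and Sklinos \cite{GLS}.

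A group is \emph{subgroup separable} if its finitely generated subgroups are closed in the profinite topology. M.~Hall established this for free groups \cite{Hall} and Scott for surface groups \cite{Sc}. The property survives free products, by theorems of Burns \cite{Bu} and Romanovskii \cite{Ro}, but Rips showed that it need not survive amalgamation over a cyclic subgroup \cite{Rips}. Gitik \cite{Gi} proved that it does when one factor is free and the cyclic subgroup is maximal in that factor, and Wise \cite{Wise1} settled the case of graphs of free groups with cyclic edge groups. Our aim is a short proof of the following theorem of Wilton \cite{W1}.

\begin{thm}[Theorem \ref{Main theorem}]
In an elementarily free group, all finitely generated subgroups are separable.
\end{thm}

There are two proofs in \cite{W1}. One develops a theory of pre-covers of graphs of spaces. The other combines Gitik's theorem with the positive-genus towers of Bridson, Tweedale and Wilton \cite{BTW}. Both start from the theorems of Hall, Scott, Burns and Romanovskii, and both modify the tower by passing to finite covers. Wilton later treated all limit groups, by an induction that carries a stronger hypothesis \cite{W2}, and the theorem also follows from Wise's work on special cube complexes \cite{Wise2} together with Dahmani's local quasiconvexity theorem \cite{Da}. The proof below quotes no separability theorem. Its only substantial input is the tower description itself. Unlike \cite{W2}, it does not reach general limit groups or produce virtual retractions.

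The closest earlier argument is the first proof in \cite{W1}, and we keep its strategy, which has its roots in work of Stallings \cite{St}, Gitik and Wise: make the lower level of the tower finite, fit the surface to it, and complete the result. The saving comes from two changes. First, the fitting is done by a single lemma about orbits in a free group, which is indifferent to how the attaching curves cross or how their lifts merge. This replaces the machinery of pre-covers and elevations, and also the CAT(0) argument that makes the curves embedded. Second, the completion is done by taking a product with a finite quotient, which the retraction of the tower supplies. This extends the use of homology covers in \cite[section 3.2]{W1}, and removes the need to make the curves primitive in homology. So the tower is used as it stands, and free groups and closed surfaces are covered by the inductive step.

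Section 1 restates separability in terms of actions, and section 2 contains the lemma about free groups. Section 3 proves a combination theorem, which is applied to towers in section 4. Section 5, on which the main theorem does not depend, removes a hypothesis from the combination theorem.

\section{Subgroup separability}

A subgroup $H\subset G$ is \emph{separable} if each $g\in G\smallsetminus H$ lies outside some finite-index subgroup that contains $H$. The group $G$ is \emph{subgroup separable} if this holds whenever $H$ is finitely generated. Subgroups of $G$ then have the same property. All our actions are on the right.

\begin{defn}
Let $X$ be a $G$-set, and let $S\subset X$ and $E\subset G$ be finite. A \emph{model} of $(S,E)$ is a finite $G$-set $Y$ containing a copy of $S$, such that every equation $se=s'$ with $s,s'\in S$ and $e\in E$ that holds in $X$ also holds in $Y$.
\end{defn}

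The next lemma is well known. It is a form of Scott's criterion \cite{Sc}; compare \cite{Gi} and \cite{Ros}.

\begin{lem}\label{Models}
If $G$ is subgroup separable then every such pair $(S,E)$ has a model.
\end{lem}
\begin{pf}
We can treat the orbits that meet $S$ one at a time, so let $X=K\backslash G$ and write $s=Kg_s$ for $s\in S$. Let $K_0\subset K$ be generated by the finitely many elements $g_seg_{s'}^{-1}$ for which $s,s'\in S$, $e\in E$ and $se=s'$. For $s\neq s'$ the element $g_sg_{s'}^{-1}$ is not in $K$, and hence not in $K_0$. Choose a finite-index subgroup $K_1\supset K_0$ that omits all these elements. Then $s\mapsto K_1g_s$ embeds $S$ in $K_1\backslash G$ and makes it a model.
\end{pf}

\begin{cor}\label{Orders}
Let $c_1,\ldots,c_n$ be elements of infinite order in a subgroup separable group $G$, and let $m\geq1$. Then $G$ has a finite quotient in which the order of every $c_i$ is divisible by $m$.
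\end{cor}
\begin{pf}
In the $G$-set $\bigsqcup_i\gen{c_i^m}\backslash G$, each $c_i$ has a cycle of length $m$. Let $S$ be the union of these cycles and $Y$ a model of $(S,\{c_1,\ldots,c_n\})$. Take the image of $G$ in $\mathrm{Sym}(Y)$.
\end{pf}

\section{Closing up orbits}

Let $F$ be a free group with a finite basis $B$. We view an $F$-set as a graph, with an edge labelled $b$ from $x$ to $xb$ for each point $x$ and each $b\in B$. A labelled graph is \emph{folded} if each vertex has at most one incoming and at most one outgoing edge with each label. A folded graph can always be enlarged to an $F$-set by attaching a tree wherever an edge is missing. If the graph is finite, we can instead extend the partial injection given by each $b\in B$ to a permutation of the vertices. This yields a finite $F$-set, as in \cite{Hall} and \cite{St}.

\begin{defn}
Non-trivial elements $d_1,\ldots,d_n\in F$ form a \emph{malnormal family} if, for $u\in F$, the intersection $u^{-1}\gen{d_i}u\cap\gen{d_j}$ is trivial unless $i=j$ and $u\in\gen{d_i}$.
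\end{defn}

The following lemma says that any way of closing up the $d_i$-orbits through a finite set can be realized by a finite action of $F$, provided the closing is done far enough away. The device of following lines until they part and then joining their ends comes from \cite{Gi}, \cite{Wise1} and \cite{W1}; see especially \cite[section 1.3]{W2}, where each line is joined to itself.

\begin{lem}\label{Closing}
Let $d_1,\ldots,d_n$ be a malnormal family of cyclically reduced words, $X$ an $F$-set and $S\subset X$ a finite subset. There are finite sets $A_i$, with $S\subset A_i\subset X$, that have the following property. Suppose that, for each $i$, we are given a $\gen{d_i}$-set $Z_i$ that is a model of $(A_i,\{d_i\})$. Then there are an $F$-set $Y$ that is a model of $(S,B)$ and, for each $i$, a $d_i$-equivariant injection from the subset $S\gen{d_i}$ of $Y$ to $Z_i$ that is the identity on $S$.
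\end{lem}
\begin{pf}
\emph{Lines.} Choose a finite subgraph $\Delta\subset X$ that contains $S$ and all edges between points of $S$. We also require that, whenever $s,s'\in S$ satisfy $sd_i^r=s'$ for some $r>0$, the path from $s$ that spells the least such power lies in $\Delta$. (The case $s=s'$ is included.) Attach trees to $\Delta$ to obtain an $F$-set $\Omega$. The inclusion of $\Delta$ extends to an equivariant map $\Omega\to X$. By the choice of $\Delta$, any equation $sd_i^r=s'$ with $s,s'\in S$ and $r\in\Z$ that holds in $X$ also holds in $\Omega$. So, for each $i$ separately, this map identifies the set $S\gen{d_i}$ in $\Omega$ with the set $S\gen{d_i}$ in $X$.

For each $i$, pick one point $p\in S$ from each infinite $d_i$-orbit that meets $S$. List all the resulting pairs $(p,d_i)$ as $(p_1,w_1),\ldots,(p_k,w_k)$. Let $\ell_j$ be the bi-infinite path in $\Omega$ through the points $p_jw_j^r$, $r\in\Z$, that spells $\cdots w_jw_jw_j\cdots$. This path is reduced and visits infinitely many vertices in each direction. So each of its two ends leaves $\Delta$ and runs outwards along a ray in one of the trees.

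\medskip\noindent\emph{The ends part.} We claim that the $2k$ ends run along distinct rays. Suppose that an end of $\ell_j$ and an end of $\ell_{j'}$ run along the same ray. On it choose a point $p\in p_j\gen{w_j}$ and a later point $p'\in p_{j'}\gen{w_{j'}}$, and let $u$ be the word spelled between them. From $p$ the ray spells $vvv\cdots$ and from $p'$ it spells $v'v'v'\cdots$, where $v=w_j^{\pm1}$ and $v'=w_{j'}^{\pm1}$, the signs recording which ends were taken. Comparing the first $|u|+|v||v'|$ letters after $p$ gives
$$
v^{|v'|}\,u=u\,(v')^{|v|}.
$$
By malnormality $w_j=w_{j'}$ and $u\in\gen{w_j}$. Hence $p$ and $p'$ lie in the same $w_j$-orbit, so $j=j'$. The equation also gives $v=v'$, so the two ends are the same. This proves the claim.

Distinct outward rays share only finitely many vertices. Therefore, for large $R$, each of the $2k$ vertices $p_jw_j^{\pm R}$ lies outside $\Delta$ and is visited just once by the paths $\ell_1,\ldots,\ell_k$ taken together. Fix such an $R$, so large that the \emph{interval}
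$$
I_j=\{p_jw_j^r:-R\leq r\leq R\}
$$
contains $S\cap p_j\gen{w_j}$ for every $j$. Let $\alpha_j$ be the part of $\ell_j$ from $p_jw_j^{-R}$ to $p_jw_j^R$. In the finite folded graph
$$
\Delta'=\Delta\cup\alpha_1\cup\cdots\cup\alpha_k,
$$
the end-points of the $\alpha_j$ are $2k$ distinct vertices of valence one. Define $A_i$ to be the union of the finite $d_i$-orbits that meet $S$ and the intervals $I_j$ with $w_j=d_i$.

\medskip\noindent\emph{Splicing.} Now let the $Z_i$ be given. Since $Z_i$ is finite, the first-return map of $d_i$ on the subset $A_i\subset Z_i$ is a permutation of $A_i$. It agrees with the action of $d_i$ on $X$ except at the last points of the intervals, so it sends these bijectively to the first points of the intervals. Say that in $Z_i$ the last point of $I_j$ first returns to $A_i$ after $m_j\geq1$ steps, at the first point of $I_{\sigma(j)}$. For each $j$, add to $\Delta'$ a new path that spells $w_j^{m_j}$ and runs from the end of $\alpha_j$ to the start of $\alpha_{\sigma(j)}$.

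Each of the $2k$ end-points has received one new edge, and the words $w_j$ are cyclically reduced, so the graph is still folded. Complete it to a finite $F$-set $Y$. This is a model of $(S,B)$ because it contains $\Delta$. In both $Y$ and $Z_i$, the $d_i$-cycles that meet $S$ consist of the same finite orbits, together with the same intervals, joined in the same order by gaps of the same lengths. Matching them up gives the required injection.
\end{pf}

\section{From partial actions to actions}

Let $G$ be a group and $F$ a free group with finite basis $B$. Given $n\geq0$ and elements $c_1,\ldots,c_n\in G$ and $d_1,\ldots,d_n\in F$, put
\begin{equation}\label{Gamma}
\Gamma=\gen{\,G*F,\ t_1,\ldots,t_n\mid d_it_i=t_ic_i\ \text{ for all } i\,}.
\end{equation}
A \emph{partial action} of $\Gamma$ on a set $W$ is an action of $G*F$ together with, for each $i$, a $d_i$-invariant subset $W_i$ and an injection $\tau_i:W_i\to W$ such that $\tau_i(wd_i)=\tau_i(w)c_i$. The obstacle to extending $\tau_i$ over $W$ is that $d_i$ and $c_i$ may have different cycle types. Taking a product removes it.

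\begin{lem}\label{Completion}
Consider a partial action of $\Gamma$ on a finite set $W$. Let $Q$ be a finite quotient of $\Gamma$ in which the order of every $c_i$ is divisible by $|W|!$. Then the diagonal action of $G*F$ on $W\times Q$ extends to an action of $\Gamma$ in which
$$
(w,q)t_i=(\tau_i(w),qt_i)\qquad\text{for all } w\in W_i,\ q\in Q.
$$
\end{lem}
\begin{pf}
The conjugate elements $c_i$ and $d_i$ have the same order $N_i$ in $Q$, and their $N_i$th powers act trivially on $W$. So all their cycles on $W\times Q$ have length exactly $N_i$. The displayed formula maps a union of $d_i$-cycles bijectively to a union of $c_i$-cycles, and satisfies $d_it_i=t_ic_i$. Equally many cycles of each kind remain. Pair them off to extend $t_i$ to a permutation that satisfies the same relation.
\end{pf}

\begin{thm}\label{Combination}
Suppose that $G$ is subgroup separable, the $c_i$ have infinite order, the $d_i$ form a malnormal family, and $\Gamma$ retracts onto $G$. Then $\Gamma$ is subgroup separable.
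\end{thm}
\begin{pf}
After conjugating $d_i$ in $F$ and changing $t_i$ accordingly, we may assume that each $d_i$ is cyclically reduced. Let $H\subset\Gamma$ be finitely generated and $g\in\Gamma\smallsetminus H$. Put $X=H\backslash\Gamma$, with base-point $x=H$. Write $g$ and the generators of $H$ as words whose letters are elements of $G$, elements of $B^{\pm1}$ or the $t_i^{\pm1}$. Let $E\subset G$ consist of the $c_i$ and the letters from $G$ that occur. Let $S\subset X$ be the finite set of points visited when these words are read from $x$, including $x$ itself.

Apply lemma \ref{Closing} to the $F$-set $X$ to obtain the sets $A_i$. By lemma \ref{Models}, there is a $G$-set $Z$ that is a model of
$$
(S\cup A_1t_1\cup\cdots\cup A_nt_n,\ E).
$$
If we let $d_i$ act on $Z$ as $c_i$, and embed $A_i$ in $Z$ by $a\mapsto at_i$, then $Z$ becomes a model of $(A_i,\{d_i\})$, because $d_it_i=t_ic_i$. So lemma \ref{Closing} provides an $F$-set $Y$ that is a model of $(S,B)$, and injections $\tau_i$ from $W_i=S\gen{d_i}\subset Y$ to $Z$ with
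$$
\tau_i(yd_i)=\tau_i(y)c_i\quad(y\in W_i),\qquad \tau_i(s)=st_i\quad(s\in S).
$$
Let $W$ be the union of $Y$ and $Z$, glued along $S$. Let $F$ fix the points outside $Y$ and let $G$ fix the points outside $Z$. This defines a partial action of $\Gamma$ on $W$.

By corollary \ref{Orders}, $G$ has a finite quotient $Q$ in which the order of every $c_i$ is divisible by $|W|!$. The retraction makes $Q$ a quotient of $\Gamma$, so lemma \ref{Completion} gives an action of $\Gamma$ on $W\times Q$. If a letter of one of our words takes $s\in S$ to $s'\in S$ in $X$, then by construction it takes $\{s\}\times Q$ onto $\{s'\}\times Q$. Hence the generators of $H$ preserve $\{x\}\times Q$, whereas $g$ moves it to the different set $\{xg\}\times Q$. The setwise stabilizer of $\{x\}\times Q$ has finite index in $\Gamma$, contains $H$ and omits $g$.
\end{pf}

\section{Elementarily free groups}

We need only part of the usual definition of a tower.

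\begin{defn}
Let $G$ be the fundamental group of a connected complex $K$. A \emph{floor} over $G$ is a group $L$ of one of the following two kinds.
\begin{enumerate}
\item $L=G*\Z$.
\item $L=\pi_1(K\cup\Sigma)$, where $\Sigma$ is a compact connected surface with non-empty boundary and $\chi(\Sigma)<0$, each boundary component is attached along a loop of infinite order in $G$, and $L$ retracts onto $G$.
\end{enumerate}
A \emph{weak tower} is a group obtained from the trivial group by finitely many floors.
\end{defn}

\begin{thm}[Sela \cite{Se6}; Guirardel--Levitt--Sklinos \cite{GLS}]\label{Towers}
Every elementarily free group embeds in a weak tower.
\end{thm}

This is weaker than either published form of the structure theorem. In Sela's form, which \cite{W1} adopts as a definition, the group is built from a wedge of graphs and closed surfaces of Euler characteristic at most $-2$ by floors of the second kind that satisfy some further conditions. Such a group is itself a weak tower, since wedging on one of these closed surfaces amounts to two floors. Indeed, the surface has a handle and retracts onto a meridian of that handle, so we may first wedge on the meridian and then attach the surface cut along it. In the corrected form \cite[section 2]{GLS}, the free product of the group with some finitely generated free group is a \emph{simple tower} over a free group of rank two. This means that it is built from that free group by floors of the two kinds above, again subject to further conditions.

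\begin{thm}\label{Main theorem}
All weak towers, and hence all elementarily free groups, are subgroup separable.
\end{thm}
\begin{pf}
By induction, it suffices to show that a floor $L$ over a subgroup separable group $G$ is subgroup separable. If $L=G*\Z$, this is theorem \ref{Combination} with $n=0$.

Otherwise, let $F=\pi_1(\Sigma)$, a finitely generated free group. Let $d_1,\ldots,d_n\in F$ represent the boundary components and let $c_1,\ldots,c_n\in G$ represent the loops to which they are attached. Give $\Sigma$ a hyperbolic metric with geodesic boundary. The cosets of the subgroups $\gen{d_i}$ correspond bijectively to the boundary lines of the universal cover, and a non-trivial deck transformation preserves only one geodesic line. So the $d_i$ form a malnormal family.

Join the base-points of $K$ and $\Sigma$ by a new arc. The resulting space has fundamental group $L*\Z$ and, by van Kampen's theorem, this is the group $\Gamma$ of (\ref{Gamma}). It retracts onto $L$, and thence onto $G$. By theorem \ref{Combination}, $\Gamma$ is subgroup separable, and so is its subgroup $L$.
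\end{pf}

\section{Doing without the retraction}

At the cost of quoting one more result, the retraction can be dropped from theorem \ref{Combination}. The case $n=1$ then recovers Gitik's theorem \cite{Gi} on cyclic amalgams with a free group.

\begin{thm}
If $G$ is subgroup separable, the $c_i$ have infinite order and the $d_i$ form a malnormal family, then the group $\Gamma$ of (\ref{Gamma}) is subgroup separable.
\end{thm}
\begin{pf}
The retraction served only to provide, for a given $m$, a finite quotient $Q$ of $\Gamma$ in which the order of every $c_i$ is divisible by $m$. Wise's omnipotence theorem \cite[theorem 3.5]{Wise1} states that, for non-trivial elements $d_i$ of a free group, no two of which have conjugate non-trivial powers, there is an integer $\kappa\geq1$ such that any positive multiples $N_i$ of $\kappa$ occur as the orders of the $d_i$ in some finite quotient.

By corollary \ref{Orders}, choose a finite quotient $P$ of $G$ in which the order $N_i$ of each $c_i$ is divisible by $\kappa m$. Then choose a finite quotient $P'$ of $F$ in which $d_i$ has order $N_i$. Let $G$ act on the first factor of $P\times P'$ and $F$ on the second. All cycles of $c_i$ and of $d_i$ have length $N_i$, so these two permutations are conjugate. The action therefore extends to $\Gamma$, and we take $Q$ to be the image of $\Gamma$ in $\mathrm{Sym}(P\times P')$.
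\end{pf}

\end{document}
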